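\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[textwidth=14cm,hcentering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fr}{fr}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{The atomic factors of the free infinite loop space on a finite complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected finite complex and $p$ a prime. We prove that $QX=\Omega^\infty\Sigma^\infty X$ is atomic at $p$ if and only if $X$ is stably atomic at $p$ and is not stably a circle at $p$. This settles a problem studied by Campbell, Cohen, Peterson and Selick. More generally, we find all the retracts of the $p$-completion of $QX$. Up to circle factors, they are the infinite loop spaces of the stable summands of $X$. The proof uses the Segal conjecture to assign a stable derivative to each unstable operation.
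\end{abstract}

\maketitle

\section{Introduction}

Product decompositions are among the basic tools for studying loop spaces, and it is important to know when a decomposition can be taken no further. A connected space or a connective spectrum is called \emph{atomic at $p$} if its lowest non-zero reduced mod $p$ homology group is one-dimensional, and every self-map which is an isomorphism on this group is an isomorphism on all of mod $p$ homology. An atomic space has no product decomposition which is non-trivial at $p$, and its self-equivalences can be recognised by a calculation in a single degree.

Atomicity theorems for iterated loop spaces of spheres were proved by Cohen and Mahowald~\cite{CohenM:1981}, by Selick~\cite{Selick:1983}, and in considerable generality by Campbell, Peterson and Selick~\cite{CampbellPS:1986}. In 1986, Campbell, Cohen, Peterson and Selick~\cite{CampbellCPS:1986} took up the problem of deciding for which finite complexes $X$ the space $QX=\Omega^\infty\Sigma^\infty X$ is atomic. Theirs is the closest earlier work to ours, and to our knowledge no general answer has been available. Adams and Kuhn~\cite{AdamsK:1989} clarified the relation between atomicity and indecomposability. Bruner, Cohen and McGibbon~\cite{BrunerCM:1995} studied the different question of whether the space $QX$ determines the stable homotopy type of $X$.

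A stable wedge decomposition of $X$ gives a product decomposition of $QX$, so there is an obvious necessary condition. There are two difficulties in showing that it is sufficient. The first is that spaces very similar to ours do split in other ways. Sullivan split the image of $J$ off $Q_0S^0$ (see~\cite{MadsenM:1979}), Kahn and Priddy~\cite{KahnP:1972} split $Q_0S^0$ off $Q\mathbb{R}P^\infty$ at the prime $2$, and Segal~\cite{Segal:1973} split $BU$ off $Q\mathbb{C}P^\infty$. The second is that the mod $p$ homology of $QX$, even with its Steenrod and Dyer--Lashof operations, depends only on the homology of $X$ as a coalgebra over the Steenrod algebra. It therefore misses most of the attaching maps which hold $X$ together.

We regard a self-map $f$ of $QX$ as an unstable operation in the cohomology theory represented by $\Sigma^\infty X$. A familiar way to simplify an operation is to loop it: one multiplies the argument by the suspension class, applies the operation, and removes the suspension class again. This produces an additive operation and respects composition~\cite{BoardmanJW:1995}. Here we multiply instead by the class of the free orbit in the stable cohomotopy of $B\Z/p$. The Segal conjecture~\cite{Carlsson:1984} allows us to remove this class afterwards, and we obtain a \emph{stable} self-map of the completion of $X$, which we call the derivative of $f$. The construction has the same shape as Rezk's formula for the Bousfield--Kuhn functor~\cite{Rezk:2006}. We analyse it using a variant of the locally finite part of cohomology, whose connection with spaces of maps out of $B\Z/p$ is due to Lannes and Schwartz~\cite{LannesS:1986} and to Dwyer and Wilkerson~\cite{DwyerW:1990}. The essential point is that an idempotent whose derivative vanishes, in a suitable sense, has an image which receives no essential maps from $B\Z/p$ or its suspensions. A theorem of McGibbon~\cite{McGibbon:1997} then shows that this image is a torus.

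Our principal result is Theorem~\ref{thm:main}, which lists all the retracts of the $p$-completion of $QX$, for every connected finite complex $X$ and every prime $p$. When $H_1(X;\Z)$ is finite, they are exactly the infinite loop spaces of the summands of the completion of $\Sigma^\infty X$. No compatibility of the maps with the loop structure is assumed. The answer to the atomicity problem is Corollary~\ref{cor:atomic}: the necessary condition is sufficient, with the single exception of the circle.
\medskip

Section~\ref{sec:rigid} introduces rigid cohomology classes and describes them for infinite loop spaces. Section~\ref{sec:burnside} contains the congruences in Burnside rings that we need. The derivative is constructed in Section~\ref{sec:derivative}, and the classification of retracts is proved in Section~\ref{sec:main}.
\medskip

The prime $p$ is fixed, and homology and cohomology have coefficients in $\F_p$ unless others are shown. We write $C$ for the cyclic group of order $p$. Elementary abelian groups are finite $p$-groups, and spaces are considered up to weak equivalence.

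\section{Rigid cohomology classes}
\label{sec:rigid}

We single out the cohomology classes which cannot vary in a family parametrised by the classifying space of an elementary abelian group.

\begin{df}
Let $T$ be a connected pointed space. A class $\xi\in\rH^*(T)$ is \emph{rigid} if, for every elementary abelian group $W$, every pointed space $K$ and every pointed map $g\colon BW_+\wedge K\to T$, we have
\[
g^*\xi\in H^0(BW)\otimes\rH^*(K).
\]
We write $L(T)$ for the image of the rigid classes in the indecomposables $\rH^*(T)/\rH^*(T)^2$.
\end{df}

Rigid classes are closed under sums and products, and under pull-back along pointed maps. In particular, $L$ is a contravariant homotopy functor.

\begin{prop}
\label{prop:examples}
Let $\xi\in H^j(T)$, with $j\geq 1$. Then $\xi$ is rigid in each of the following cases.
\begin{enumerate}
\item The class $\xi$ lies in a finite submodule of $H^*(T)$ over the Steenrod algebra.
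\item The space $\Map(BW,T)$ is $(j-1)$-connected for every elementary abelian group $W$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), put $N=\rH^*(K)$. As a module over the Steenrod algebra, $H^*(BW)\otimes N$ is the direct sum of $H^0(BW)\otimes N$ and $\rH^*(BW)\otimes N$. It suffices to show that the second summand has no non-zero finite submodule. Filter it by the submodules $\rH^*(BW)\otimes N^{\geq d}$. The filtration is finite in each degree and its quotients are direct sums of shifts of $\rH^*(BW)$. These have no non-zero finite submodules, because $H^*(BW)$ is a reduced unstable module~\cite{Schwartz:1994}.

For (2), every $g$ factors through the evaluation map $BW_+\wedge\Map(BW,T)\to T$. The cohomology of the source in degree $j$ is $H^0(BW)\otimes H^j(\Map(BW,T))$.
\end{proof}

An infinite loop space $T$ has a structure map $\theta\colon EC\times_C T^p\to T$. Up to units, the Dyer--Lashof operations on a class $a\in H_*(T)$, and their Bocksteins, are among the classes $\theta_*(e_i\otimes a^{\otimes p})$ for $i\geq 0$. The case $i=0$ is the Pontryagin power $a^p$; see~\cite{CohenLM:1976}.

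\begin{prop}
\label{prop:hopf}
Let $T$ be a connected infinite loop space whose cohomology is finite-dimensional in each degree.
\begin{enumerate}
\item A rigid class vanishes on all the classes $\theta_*(e_i\otimes a^{\otimes p})$.
\item Every rigid class is a polynomial in primitive rigid classes.
\end{enumerate}
\end{prop}
\begin{proof}
We use Steenrod's description of the cohomology of the cyclic power~\cite[Chapters VII and VIII]{SteenrodE:1962}. Let $w_i$ generate $H^i(BC)$ and let $\mathcal{P}$ be the external $p$-th power. For a homogeneous rigid class $\xi$ we can write
\[
\theta^*\xi=\mathrm{tr}(b)+\sum_{i\geq 0} w_i\,\mathcal{P}(\xi_i),
\]
where $\mathrm{tr}$ is the transfer from $H^*(T^p)$ and $i+p|\xi_i|=|\xi|$. Restriction to the diagonal $BC\times T$ kills transfers. It sends $\mathcal{P}(\xi_i)$ to a unit multiple of $w_{(p-1)|\xi_i|}\otimes\xi_i$, plus terms of higher degree in the factor $H^*(T)$.

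Suppose that some $\xi_i$ is non-zero, and take the one of least degree $d$. The component of the restriction of $\theta^*\xi$ in $H^*(BC)\otimes H^d(T)$ is then a unit multiple of $w_{i+(p-1)d}\otimes\xi_i$. Here $i+(p-1)d>0$, since $|\xi|>0$. But the restriction of $\theta$ to the diagonal factors through $BC_+\wedge T$, so this contradicts rigidity. Hence $\theta^*\xi$ is a transfer, and transfers vanish on $e_i\otimes a^{\otimes p}$. This proves (1).

Next write the coproduct of $\xi$ as $\sum\xi'\otimes\xi''$, with the $\xi''$ linearly independent. Given $g\colon BW_+\wedge K\to T$, apply the rigidity of $\xi$ to the map
\[
BW_+\wedge(K\times T)\to T,\qquad (w,k,t)\mapsto g(w,k)+t.
\]
This shows that each $\xi'$ of positive degree is rigid. As the coproduct is cocommutative, the rigid classes and the unit span a Hopf subalgebra of $H^*(T)$. Its dual is a commutative quotient of $H_*(T)$ in which, by (1), all $p$-th powers of positive degree vanish. In such a Hopf algebra the primitives inject into the indecomposables~\cite[Proposition 4.20]{MilnorM:1965}. Dualising gives (2).
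\end{proof}

\section{Additive operations on Burnside rings}
\label{sec:burnside}

For a finite $p$-group $P$, the Burnside ring $A(P)$ is additively free on the orbits $[P/H]$, one for each conjugacy class of subgroups. We write $n_H(S)$ for the coefficient of $[P/H]$ in $S\in A(P)$, and $\fr(S)=n_1(S)$ for the number of free orbits. Any homomorphism $\rho\colon P'\to P$ induces $\rho^*\colon A(P)\to A(P')$. We use the same notation for elements of $N\otimes A(P)$, where $N$ is an $\F_p$-vector space.

\begin{prop}
\label{prop:lines}
For $S\in A(C\times C)$ we have $\sum_{\ell}\fr(S|_\ell)\equiv 0 \pmod p$, where $\ell$ runs over the $p+1$ subgroups of order $p$.
\end{prop}
\begin{proof}
For an orbit of size $1$, $p$ or $p^2$, the sum is $0$, $p$ or $p(p+1)$ respectively.
\end{proof}

The second congruence takes place in the wreath product $G=B\rtimes\langle\tau\rangle$, where $B=\F_p^{\,p}$ and $\tau$ permutes the coordinates cyclically. The element $z=(1,\dots,1)$ is central, and it lies in every non-zero $\tau$-invariant subspace of $B$. Let $B'=\langle z,\tau\rangle\cong C\times C$. Choose a set $\mathcal{U}$ of representatives for the $\tau$-orbits of hyperplanes of $B$ which do not contain $z$. Each of these orbits has $p$ members.

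\begin{prop}
\label{prop:wreath}
For $S\in A(G)$ we have
\[
\fr(S|_{B'})\equiv\sum_{U\in\mathcal{U}}n_U(S|_B)+(p^{p-2}-1)\fr(S|_B)\pmod p.
\]
\end{prop}
\begin{proof}
We may take $S=G/H$. If $z\in H$, then $z$ acts trivially on $S$ and all the terms are zero.

Suppose that $z\notin H$ and $H\subseteq B$. Then $B'$ acts freely on $S$, so the left side is $[B:H]/p$. This is $1$ if $H$ is a hyperplane and is divisible by $p$ otherwise. The same holds for the right side, because $S|_B$ is the sum of the $p$ orbits $B/\tau^iH\tau^{-i}$.

Finally, suppose that $z\notin H$ and $H\not\subseteq B$. Then $H\cap B$ is $\tau$-invariant and hence trivial. So $S|_B$ is a single free orbit and the right side is $p^{p-2}-1$. The group $H$ is generated by an element $b\tau$ of order $p$, which means that the coordinates of $b$ sum to zero. The elements of this form make up one conjugacy class, of size $p^{p-1}$, and this class meets $H$ in one element. Each of them therefore fixes exactly $p$ points of $S$. This applies to the elements $z^i\tau$, which generate the $p$ subgroups of order $p$ in $B'$ other than $\langle z\rangle$. Since $z$ acts freely, their fixed sets are disjoint. Hence the left side is $(p^p-p^2)/p^2=p^{p-2}-1$.
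\end{proof}

\begin{df}
Let $N$ be an $\F_p$-vector space. An \emph{additive operation with coefficients in $N$} is a collection of additive maps $t\colon A(P)\to N\otimes A(P)$, one for each finite $p$-group, commuting with all the maps $\rho^*$. Its \emph{leading coefficients} are
\[
c_k(t)=\fr\left(t[C^k/1]\right)\in N,\qquad k\geq 0.
\]
\end{df}

Let $V$ be elementary abelian and let $U$ be a subgroup of index $p^k$. Naturality for a surjection $V\to C^k$ with kernel $U$ gives
\begin{equation}
\label{eq:leading}
t[V/U]\in c_k(t)\otimes[V/U]+\sum_{U'\supsetneq U}N\otimes[V/U'].
\end{equation}

\begin{prop}
\label{prop:constant}
For every additive operation $t$ we have $c_k(t)=c_1(t)$ for all $k\geq 1$.
\end{prop}
\begin{proof}
Let $O$ be the standard $G$-set with $p^2$ elements. Then $O|_{B'}$ is a single free orbit and $O|_B=\sum_i[B/B_i]$, where $B_1,\dots,B_p$ are the coordinate hyperplanes. These form one $\tau$-orbit and do not contain $z$. Put $S=t(O)$. By naturality, $\fr(S|_{B'})=c_2(t)$. By additivity and~\eqref{eq:leading},
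\[
S|_B\in\sum_i c_1(t)\otimes[B/B_i]+N\otimes[B/B].
\]
Proposition~\ref{prop:wreath} now gives $c_2(t)=c_1(t)$.

For the general case, let $V=C^{k-1}$. There are additive maps
\[
A(P)\to A(P\times V),\qquad A(P\times V)\to A(P),
\]
natural in $P$. The first sends $S$ to $S\times V$, and the second sends a $(P\times V)$-set to the $P$-set of its free $V$-orbits. Composing $t$ with these gives a new additive operation $t'$. The second map preserves the number of free orbits, so $c_j(t')=c_{j+k-1}(t)$. The equality $c_2(t')=c_1(t')$ thus says that $c_{k+1}(t)=c_k(t)$.
\end{proof}

\begin{ex}
The operation which sends $S$ to the trivial $P$-set of the same cardinality has $c_0=1$ and $c_k=0$ for $k\geq 1$. So $c_0$ cannot be included in the proposition.
\end{ex}

\section{The derivative of an operation}
\label{sec:derivative}

From now on, $X$ is a connected finite pointed complex, $E$ is the $p$-completion of $\Sigma^\infty X$, and $Q=\Omega^\infty E$ is the $p$-completion of $QX$. An \emph{operation} is a pointed homotopy class of maps $f\colon Q\to Q$. Operations can be composed, and they can be added using the loop sum in the target.

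We need the following form of the Segal conjecture. For $H\subseteq P$ we write $W_PH=N_P(H)/H$.

\begin{thm}[{\cite{Carlsson:1984, LewisMM:1982}}]
\label{thm:segal}
Let $P$ be a finite $p$-group and let $D_P$ be the spectrum of maps from $BP_+$ to the $p$-complete sphere. Then $D_P$ is equivalent to the $p$-completion of
\[
\bigvee_{(H)}\Sigma^\infty(BW_PH)_+,
\]
where the wedge is over conjugacy classes of subgroups. The natural map $A(P)\to\pi_0D_P$ sends $[P/H]$ to the class of a point in the summand indexed by $H$.
\end{thm}

Put $T_P=\Map(BP,Q)$. As $X$ is finite, $T_P=\Omega^\infty(X\wedge D_P)$, and this is the $p$-completion of $QY_P$, where
\[
Y_P=\bigvee_{(H)}X\wedge(BW_PH)_+.
\]
In particular, $T_P$ is connected, its homotopy groups are finitely generated $\Z_p$-modules, and it has the homology of $QY_P$. We use the following infinite loop maps.
\begin{itemize}
\item A homomorphism $\rho\colon P'\to P$ induces $T_\rho\colon T_P\to T_{P'}$.
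\item Multiplication by $S\in A(P)$ gives $\mu_S\colon Q\to T_P$. It is additive in $S$, and $T_\rho\,\mu_S=\mu_{\rho^*S}$. For the one-point set, $\mu_{\pt}$ is the inclusion of the constant maps.
\item The projection $Y_P\to X\wedge(BW_PH)_+\to X$ induces $\kappa_H\colon T_P\to Q$. The composite $\kappa_H\mu_S$ is $n_H(S)$ times the identity.
\end{itemize}
An operation $f$ induces pointed maps $f_P\colon T_P\to T_P$, and these commute with the maps $T_\rho$.

Let $\sigma\colon\rH^*(Y_P)\to\rH^*(T_P)$ be the infinite cohomology suspension. It takes values in the primitives, commutes with Steenrod operations and with stable maps, and is a section of restriction to $Y_P$. For $y\in\rH^*(X)$, set
\[
\chi_P(y)=\sum_{(H)}\kappa_H^*\sigma(y)\otimes[P/H]\in H^*(T_P)\otimes A(P).
\]
By Theorem~\ref{thm:segal} and the Hurewicz theorem, $H^0(D_P)=\Hom(A(P),\F_p)$, naturally in $P$. Under this identification $\kappa_H^*\sigma(y)=\sigma(y\otimes n_H)$. It follows that
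\begin{equation}
\label{eq:natural}
(T_\rho^*\otimes 1)\,\chi_{P'}(y)=(1\otimes\rho^*)\,\chi_P(y).
\end{equation}
Since $X$ is finite, the classes $\kappa_H^*\sigma(y)$ are rigid by Proposition~\ref{prop:examples}(1). We abbreviate $L(Q)$ to $L$.

\begin{prop}
\label{prop:structure}
Let $V$ be elementary abelian.
\begin{enumerate}
\item The primitive rigid classes of $T_V$ are the sums of classes $\kappa_U^*\sigma(y)$, for $U\subseteq V$ and $y\in\rH^*(X)$. In particular, $L$ is spanned by the classes $\sigma(y)$.
\item Each $\kappa_U^*\colon L\to L(T_V)$ is injective, and $L(T_V)=\bigoplus_{U\subseteq V}\kappa_U^*L$. The projection to the copy of $L$ indexed by $U$ is $\mu_{[V/U]}^*$.
\end{enumerate}
\end{prop}
\begin{proof}
Here $Y_V$ is the wedge of the spaces $X\wedge B(V/U)_+$. By the definition of rigidity, a primitive rigid class $\xi$ restricts on $Y_V$ to a class of the form $\sum_U y_U\otimes n_U$. After subtracting $\sum_U\kappa_U^*\sigma(y_U)$, we may assume that $\xi$ vanishes on $H_*(Y_V)$. It vanishes on decomposables because it is primitive, and on the image of every Dyer--Lashof operation by Proposition~\ref{prop:hopf}(1). But $H_*(QY_V)$ is generated by $H_*(Y_V)$ under products and these operations~\cite{CohenLM:1976}. So $\xi=0$, which proves the first assertion of (1).

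By Proposition~\ref{prop:hopf}(2), the primitive rigid classes span $L(T_V)$. The rest of (1) is the case $V=1$, and (2) follows from the formula for $\kappa_U\mu_S$.
\end{proof}

Let $R=[E,E]$, a $\Z_p$-algebra which is finitely generated as a module. An element $g\in R$ acts on $L$ through $\Omega^\infty g$, sending $\sigma(y)$ to $\sigma(g^*y)$. The elements which act as zero form a two-sided ideal containing $p$. We write $\overline{R}$ for the quotient, a finite ring, and $a^*$ for the action of $a\in\overline{R}$ on $L$.

\begin{df}
The \emph{derivative} $\partial f\in R$ of an operation $f$ is the stable map adjoint to the composite
\[
X\longrightarrow Q\xrightarrow{\mu_{[C/1]}}T_C\xrightarrow{f_C}T_C\xrightarrow{\kappa_1}Q.
\]
We write $\delta(f)$ for its image in $\overline{R}$.
\end{df}

Since $\kappa_1$ is an infinite loop map, $\partial$ is additive. For $g\in R$, the map $(\Omega^\infty g)_C$ is induced by $g\wedge 1_{D_C}$, and so $\partial(\Omega^\infty g)=g$. We next show that, as far as cohomology can tell, the operation $\kappa_1f_C\mu_{[C/1]}$ is linear.

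\begin{prop}
\label{prop:linear}
For every operation $f$ and every $y\in\rH^*(X)$, we have
\[
(\kappa_1f_C\mu_{[C/1]})^*\sigma(y)=\sigma\left((\partial f)^*y\right).
\]
\end{prop}
\begin{proof}
Put $\zeta=f_C^*\kappa_1^*\sigma(y)$ and $\xi=\mu_{[C/1]}^*\zeta$. Both classes are rigid, and the restriction of $\xi$ to $X$ is $(\partial f)^*y$. By Proposition~\ref{prop:structure}(1), it is enough to prove that $\xi$ is primitive.

Let $V=C\times C$, let $O_1$ and $O_2$ be the pull-backs of $[C/1]$ along the two projections, and define
\[
u\colon Q\times Q\to T_V,\qquad u(x_1,x_2)=\mu_{O_1}(x_1)+\mu_{O_2}(x_2).
\]
Put $\Theta=((f_Vu)^*\otimes 1)\chi_V(y)\in H^*(Q\times Q)\otimes A(V)$. If $\rho\colon C\to V$ is an injection with image $\ell$, then~\eqref{eq:natural} and the relation $T_\rho f_V=f_CT_\rho$ give
\[
\fr(\Theta|_\ell)=(T_\rho u)^*\zeta.
\]
Now $T_\rho u(x_1,x_2)=\mu_{\rho^*O_1}(x_1)+\mu_{\rho^*O_2}(x_2)$. If $\ell$ is not a coordinate axis, both $\rho^*O_i$ are equal to $[C/1]$, and $(T_\rho u)^*\zeta$ is the coproduct $\Delta\xi$.

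If $\ell$ is an axis, one of the $\rho^*O_i$ is $[C/1]$ and the other is $p$ times the one-point set. Omitting the latter summand from $T_\rho u$ does not change the pull-back of any primitive class. By Proposition~\ref{prop:hopf}(2), it does not change the pull-back of $\zeta$ either. So the two axes give $\xi\otimes 1$ and $1\otimes\xi$. By Proposition~\ref{prop:lines},
\[
\xi\otimes 1+1\otimes\xi+(p-1)\Delta\xi=0,
\]
as required.
\end{proof}

The derivative was defined using the group $C$ alone, but it governs the action of $f$ for all elementary abelian groups $V$. Let $F^kL(T_V)$ be the sum of the $\kappa_U^*L$ for which $U$ has index at least $p^k$. This is a finite decreasing filtration, and $F^1L(T_V)$ is the kernel of $\mu_{\pt}^*$.

\begin{prop}
\label{prop:triangular}
Let $U\subseteq V$ have index $p^k$, with $k\geq 1$. For every operation $f$ and every $x\in L$, we have
\[
f_V^*\kappa_U^*x\equiv\kappa_U^*\,\delta(f)^*x\pmod{F^{k+1}L(T_V)}.
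\]
\end{prop}
\begin{proof}
Let $x$ be the class of $\sigma(y)$. For a finite $p$-group $P$ and $S\in A(P)$, let $t(S)\in L\otimes A(P)$ be the class of
\[
\left((f_P\mu_S)^*\otimes 1\right)\chi_P(y).
\]
On indecomposables, a loop sum of maps induces the sum of the induced maps. So $t$ is additive in $S$. It is natural in $P$ by~\eqref{eq:natural}, and hence it is an additive operation with coefficients in $L$. Proposition~\ref{prop:linear} says that $c_1(t)=\delta(f)^*x$. By Proposition~\ref{prop:constant}, we also have $c_k(t)=\delta(f)^*x$.

By Proposition~\ref{prop:structure}(2), the component of $f_V^*\kappa_U^*x$ indexed by a subgroup $U'$ is
\[
\mu_{[V/U']}^*f_V^*\kappa_U^*x=n_U\left(t[V/U']\right).
\]
By~\eqref{eq:leading}, this is zero unless $U'\subseteq U$, and it is $c_k(t)$ when $U'=U$.
\end{proof}

\begin{cor}
\label{cor:chain}
\leavevmode
\begin{enumerate}
\item For all operations $f$ and $f'$, we have $\delta(ff')=\delta(f)\delta(f')$.
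\item If $e$ is an idempotent operation with $\delta(e)=0$, then $e_V^*$ is zero on $F^1L(T_V)$ for every elementary abelian group $V$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $F^2L(T_C)=0$, we have $f_C^*\kappa_1^*=\kappa_1^*\delta(f)^*$ on $L$. This gives (1), because $\kappa_1^*$ is injective and $\overline{R}$ acts faithfully on $L$. In (2), the map $e_V^*$ sends $F^k$ into $F^{k+1}$ for each $k\geq 1$. So on $F^1$ it is both nilpotent and idempotent.
\end{proof}

\section{Retracts and atomicity of $QX$}
\label{sec:main}

A \emph{retract} of $Q$ is a pointed space $Z$ with maps $i\colon Z\to Q$ and $r\colon Q\to Z$ such that $ri\simeq 1$. It is a connected $p$-complete $H$-space whose homotopy groups are finitely generated $\Z_p$-modules. We put $\delta(Z)=\delta(ir)$, an idempotent of $\overline{R}$. By a \emph{torus} we mean a space $K(\Z_p^{\,b},1)$ with $b\geq 0$.

McGibbon proved that a connected infinite loop space with torsion fundamental group becomes contractible after $BC$-nullification followed by $p$-completion. We use his theorem in the following form.

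\begin{thm}[{\cite{McGibbon:1997}}]
\label{thm:mcgibbon}
Let $Z$ be a connected $p$-complete space for which the pointed mapping space $\Map_*(BC,Z)$ is contractible. Then every map from a simply connected infinite loop space to $Z$ is null.
\end{thm}

\begin{prop}
\label{prop:torus}
A retract $Z$ of $Q$ satisfies $\delta(Z)=0$ if and only if it is a torus.
\end{prop}
\begin{proof}
Write $e=ir$. If $Z$ is a torus, the constant maps give an equivalence $Z\to\Map(BC,Z)$. Then $e_C$ factors through $\mu_{\pt}$. As $\kappa_1\mu_{\pt}$ is null, $\partial e=0$.

Conversely, assume that $\delta(Z)=0$. For $V$ elementary abelian, $\Map(BV,Z)$ is a retract of $T_V$, and the multiplication of $Z$ gives an equivalence
\begin{equation}
\label{eq:split}
Z\times\Map_*(BV,Z)\simeq\Map(BV,Z).
\end{equation}
So $\Map_*(BV,Z)$ is connected, and its homotopy groups are finitely generated $\Z_p$-modules. We claim that it is always contractible.

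Suppose not. Choose $V$ and $j\geq 1$ so that $M=\Map_*(BV,Z)$ has $\pi_jM\neq 0$, with $j$ as small as possible over all $V$. There is then a non-zero class $\xi\in H^j(M)$, and it is indecomposable. For any elementary abelian $W$, the space $\Map(BW,M)$ is the fibre of the restriction map
\[
\Map_*(BW\times BV,Z)\to\Map_*(BW,Z).
\]
This map has a section, and its source is $(j-1)$-connected by the choice of $j$. So $\Map(BW,M)$ is $(j-1)$-connected, and $\xi$ is rigid by Proposition~\ref{prop:examples}(2).

Let $\xi'\in L(T_V)$ be the pull-back of $\xi$ along $T_V\to\Map(BV,Z)\to M$, where the first map is induced by $r$ and the second is the projection in~\eqref{eq:split}. Then $\xi'$ is non-zero, since this composite has a section. It is fixed by $e_V^*$, since $re\simeq r$. It lies in $F^1L(T_V)$, since the projection is null on the constant maps. This contradicts Corollary~\ref{cor:chain}(2) and proves the claim.

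By Theorem~\ref{thm:mcgibbon}, the restriction of $r$ to the universal cover of $Q$ is null. As $r$ is surjective on homotopy groups, $Z=K(\pi,1)$ for a finitely generated $\Z_p$-module $\pi$. Finally, $\Hom(C,\pi)=\pi_0\Map_*(BC,Z)=0$, and so $\pi$ is free.
\end{proof}

To pass from idempotents to arbitrary self-maps, we recall some standard facts about $p$-complete spaces of finite type~\cite{AdamsK:1989, Sullivan:1974}. For a retract $Z$ of $Q$, the sets $[K,Z]$ carry natural profinite topologies and $[Z,Z]$ is a profinite monoid. For $g\in[Z,Z]$, the powers $g^{n!}$ therefore converge to an idempotent $g^\omega$. If $g^\omega$ is the identity, then $g$ is an equivalence. If $g^\omega$ is null, then $g$ is called \emph{topologically nilpotent}, and it acts nilpotently on each reduced homology group. Any idempotent $e\in[Z,Z]$ factors through a retraction of $Z$ onto its mapping telescope $Z'$. If $Z''$ is the fibre of this retraction, the multiplication of $Z$ gives $Z\simeq Z'\times Z''$.

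The map $\delta\colon[Q,Q]\to\overline{R}$ is continuous. Indeed, $f\mapsto f_C\mu_{[C/1]}|_X$ is a continuous map to the profinite group $\Gamma=[BC_+\wedge X,Q]$, and $\delta$ factors through $\Gamma/p\Gamma$. The subgroup $p\Gamma$ is closed, and it has finite index by Theorem~\ref{thm:segal}, so it is open.

\begin{prop}
\label{prop:detect}
Let $Z$ be a retract of $Q$ with finite fundamental group and let $g\in[Z,Z]$. Regard $a=\delta(igr)$ as an element of the ring $\delta(Z)\overline{R}\delta(Z)$. If $a$ is nilpotent, then $g$ is topologically nilpotent. If $a$ is a unit, then $g$ is an equivalence.
\end{prop}
\begin{proof}
Put $e=g^\omega$ and write $Z\simeq Z'\times Z''$ as above. Both factors are retracts of $Q$ with finite fundamental group. By Proposition~\ref{prop:torus}, such a retract is contractible if $\delta$ vanishes on it. By continuity and Corollary~\ref{cor:chain}(1), we have $\delta(Z')=\delta(ier)=a^{n!}$ for large $n$.

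If $a$ is nilpotent, it follows that $Z'$ is contractible and $e$ is null. If $a$ is a unit, then $\delta(Z')=\delta(Z)$. Since $e$ is null on $Z''$, we get
\[
\delta(Z'')=\delta(Z)\delta(Z'')=\delta(Z')\delta(Z'')=0.
\]
So $Z''$ is contractible and $e$ is the identity.
\end{proof}

For a retract $Z$ of $Q$, let $Z^\flat$ be the covering space corresponding to the torsion subgroup of $\pi_1Z$. It is the fibre of a map from $Z$ to a torus. Multiplying together loops which lift a basis of the fundamental group of the torus, and completing, gives a section of this map. Hence $Z$ is the product of $Z^\flat$ and a torus, and $Z^\flat$ is again a retract of $Q$.

The spectrum $E$ is a finite wedge of indecomposable summands. These have local endomorphism rings, and so are unique up to equivalence and order. Choose maps $S^1\to X$ and $X\to S^1$ representing dual bases of $H_1(X;\Z)/\text{torsion}$ and $H^1(X;\Z)$. They split $E$ as a wedge of $p$-complete circles and a spectrum with finite $\pi_1$. Thus, for an indecomposable summand $E'$, we have $(\Omega^\infty E')^\flat=\Omega^\infty E'$ unless $E'$ is the $p$-complete circle. In that case $(\Omega^\infty E')^\flat$ is the universal cover of the completion of $QS^1$.

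\begin{thm}
\label{thm:main}
Let $X$ be a connected finite complex, and let $E$ and $Q$ be the $p$-completions of $\Sigma^\infty X$ and $QX$.
\begin{enumerate}
\item If $E'$ is an indecomposable summand of $E$, then every self-map of the space $(\Omega^\infty E')^\flat$ is either an equivalence or topologically nilpotent. In particular, this space is indecomposable.
\item Every retract of $Q$ is equivalent to the product of a torus and $(\Omega^\infty E')^\flat$, for some summand $E'$ of $E$.
\end{enumerate}
Consequently, if $H_1(X;\Z)$ is finite, the retracts of $Q$ are, up to equivalence, precisely the spaces $\Omega^\infty E'$ with $E'$ a summand of $E$.
\end{thm}
\begin{proof}
Let $\eps\in R$ be an idempotent, with image $E'$ and class $\bar\eps\in\overline{R}$. Use the loop sum to split $\Omega^\infty E'$ as the product of $(\Omega^\infty E')^\flat$ and a torus. Then $\Omega^\infty\eps$ is the sum of the idempotent operations belonging to the two factors. By the additivity of $\delta$ and Proposition~\ref{prop:torus},
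\begin{equation}
\label{eq:flat}
\delta\left((\Omega^\infty E')^\flat\right)=\bar\eps.
\end{equation}
If $E'$ is indecomposable, then $\bar\eps\overline{R}\bar\eps$ is a finite quotient of the local ring $\eps R\eps$. Each of its elements is a unit or nilpotent, and (1) follows from Proposition~\ref{prop:detect}.

For (2), it is enough to treat a retract $(Z,i,r)$ with finite fundamental group. Lift $\delta(Z)$ to an element $h\in R$ and put $\eps=\lim h^{n!}$. This is an idempotent with $\bar\eps=\delta(Z)$. Let $E'$ be its image, and let $(Z_1,i_1,r_1)$ be the retract $(\Omega^\infty E')^\flat$. Consider the maps $r_1i\colon Z\to Z_1$ and $ri_1\colon Z_1\to Z$. By Corollary~\ref{cor:chain}(1) and~\eqref{eq:flat}, the composite $g=ri_1r_1i$ satisfies
\[
\delta(igr)=\delta(Z)\delta(Z_1)\delta(Z)=\delta(Z).
\]
So $g$ is an equivalence by Proposition~\ref{prop:detect}. The other composite is an equivalence for the same reason, and hence $Z\simeq Z_1$.

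If $H_1(X;\Z)$ is finite, then so is $\pi_1Q$, and $Z^\flat=Z$ for every retract. This gives the last statement.
\end{proof}

\begin{cor}
\label{cor:atomic}
Let $X$ be a connected finite complex. Then $QX$ is atomic at $p$ if and only if $\Sigma^\infty X$ is atomic at $p$ and its $p$-completion is not that of $S^1$.
\end{cor}
\begin{proof}
The map $X\to QX$ is an isomorphism on the lowest non-zero reduced homology group. Suppose that $QX$ is atomic, and let $g$ be a stable self-map of $X$ which is an isomorphism on this group. Then $\Omega^\infty g$ is a mod $p$ homology isomorphism. It therefore induces an equivalence of $Q$, and so $g$ induces an equivalence of $E$. Thus $\Sigma^\infty X$ is atomic. If $E$ were the $p$-complete circle, then $S^1$ would be a retract of $QX$ carrying all of $H_1(QX)$ but not all of $H_*(QX)$, contrary to atomicity.

Conversely, suppose that $\Sigma^\infty X$ is atomic. As $X$ is finite, every element of $R$ is congruent modulo $p$ to a self-map of $\Sigma^\infty X$. If $\eps\in R$ is idempotent, then either $\eps$ or $1-\eps$ is an isomorphism on the lowest homology group, and hence is an equivalence. So $E$ is indecomposable. If $E$ is not the $p$-complete circle, Theorem~\ref{thm:main}(1) applies to $Q$ itself. A self-map of $QX$ which is an isomorphism on the lowest homology group induces a self-map of $Q$ which is not topologically nilpotent. It is therefore a mod $p$ homology isomorphism.
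\end{proof}

The proof shows that the answer is the same whether atomicity is tested on self-maps of $QX$, of its $p$-localisation or of its $p$-completion.

\begin{ex}
Let $X=S^n\cup_\alpha e^m$, with $n\geq 2$ and $m>n+1$. Then $QX$ is atomic at $p$ if and only if the stable class of $\alpha$ is non-zero at $p$. Suppose in addition that $\alpha$ is a suspension and is not detected by a Steenrod operation. Then $H_*(QX)$ is isomorphic to $H_*(QS^n\times QS^m)$ as a Hopf algebra with Steenrod and Dyer--Lashof operations, so the atomicity of $QX$ cannot be deduced from this structure.
\end{ex}

\begin{ex}
The finiteness of $X$ cannot be dropped. At the prime $2$, the space $\mathbb{R}P^\infty$ is stably atomic. It is also an infinite loop space, and so it is a proper retract of $Q\mathbb{R}P^\infty$. Sullivan's splitting of $Q_0S^0$ shows in the same way that connectedness is needed.
\end{ex}

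\end{document}
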